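\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=.94in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbb I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Oracles of Fixed Accuracy Suffice\\ for Throughput-Optimal Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suk and Shin (2014) showed that a scheduler making one query per slot to an iterative optimization oracle is throughput-optimal, provided that the oracle can reach every accuracy and that the weight functions satisfy six further conditions. For an oracle that only reaches the approximation ratio $1-\eta$, the usual analysis guarantees a fraction $1-\eta$ of the capacity region. We prove that the whole region is achieved as soon as $\eta$ is below a threshold depending only on the number $n$ of queues. This holds for the unchanged algorithm of Suk and Shin, uniformly over all networks and all concave weight functions. For weights proportional to the queue lengths we determine the worst-case threshold: it is $n^{-(1/2+o(1))n}$, and no concave weight function does better. Integer weights of bounded size therefore suffice. Consequently every oracle allowed by Suk and Shin, however slow, yields a scheduler whose mean queue length has the optimal order $1/\varepsilon$ at distance $\varepsilon$ from capacity.
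\end{abstract}

\section{Introduction}

The maximum-weight algorithm of Tassiulas and Ephremides \cite{TE92} stabilizes a constrained queueing network whenever this is possible, at the price of solving a combinatorial optimization problem in every slot. Suk and Shin \cite{SS14} replace the solver by a single step of an iterative method, modeled as an oracle, and change the weights so rarely that the method has time to converge. Their main theorem \cite[Theorem 2]{SS14} has two kinds of hypotheses. The oracle must eventually return a $(1-\eta)$-approximate solution for \emph{every} $\eta>0$, and the weight functions must grow at rates matched to its running time.

The first hypothesis looks unavoidable. In the standard Lyapunov argument a relative error $\eta$ is paid for out of the spare capacity, so the error has to vanish as the load approaches capacity. We show that this is an artifact of the standard Lyapunov function.

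\subsection{Our Contribution}

We prove three theorems.

First, one accuracy suffices. The algorithm of \cite{SS14} is throughput-optimal if the oracle reaches a single accuracy $\eta_n>0$, which does not depend on the load, the set of schedules or the weight functions (Theorem~\ref{thm:R}). The other hypotheses of \cite{SS14} are also weakened or removed.

Second, we introduce proportional weights, which are rescaled and occasionally refreshed copies of the queue lengths. For these the explicit accuracy
\begin{equation}\label{eq:etastar}
\eta_n^*:=\frac{(4n)^{-n/2}}{2400\,n^3}
\end{equation}
suffices, and the weights may be integers of $\frac12n\log_2n+O(n)$ bits however long the queues are (Theorem~\ref{thm:P}). With bounded weights, the growth of the oracle's running time becomes irrelevant. We then obtain mean queue length $O(1/\varepsilon)$ for every oracle allowed in \cite{SS14}, after adding one comparison per slot (Corollary~\ref{cor:all}). No queue length bound is given in \cite{SS14}.

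Third, \eqref{eq:etastar} is optimal up to a factor $n^{o(n)}$. In a suitable network, each of these weight rules is destabilized by an oracle that answers at once with accuracy $n^{-(1/2+o(1))n}$ (Theorem~\ref{thm:lower}).

The idea is to use a Lyapunov function whose gradient is a perturbation of the weight vector in which \emph{every near tie between schedules has become an exact tie}. A schedule that is almost optimal for the weights is then exactly optimal for the gradient, and no spare capacity is spent on the error.

\subsection{Related Work}

The framework of \cite{SS14} unifies the pick-and-compare algorithm of Tassiulas \cite{T98} and the random access algorithm of Shah and Shin \cite{SS12}. Eryilmaz, Srikant and Perkins \cite{ESP05} prove throughput-optimality when the relative error vanishes as the queues grow. For a fixed error $\eta$, the standard guarantee is a fraction $1-\eta$ of the capacity region; see Lin and Shroff \cite{LS06}. Holding a decision for a time that grows with the backlog is also a familiar device \cite{CBWM16}. We are not aware of an earlier guarantee of full throughput at fixed accuracy in general networks.

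Two other lines of work are close to our proofs. For linear weights, the underlying geometry is that of the perceptron cycling theorem of Block and Levin \cite{BL70}, quantified by Amaldi and Hauser \cite{AH05}. Gelfand et al.\ \cite{GCWM10} and Harks \cite{H26} prove boundedness of related greedy dynamics under inexact maximization. In queueing, Sharifnassab, Tsitsiklis and Golestani \cite{STG19} bound the sensitivity of exact maximum-weight scheduling to its input by a constant independent of the load. These results suggest that some positive threshold exists for linear weights, and recursion over subspaces is a standard tool in this literature. However, bounds that raise a condition number to the power of the dimension, as in \cite{CDE26}, would give an exponent of order $n^2$ here. We obtain the exponent $n/2$ by making the losses telescope along lattice determinants. The matching example uses the ill-conditioned binary matrices of Alon and V\~u \cite{AV97}.

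For the logarithm, piecewise affine functions whose slopes meet an arbitrary positive tolerance were constructed by OpenAI \cite{O26} in work on chemical reaction networks; see \cite[Proposition 3.5]{LNWH26} for an exposition. The use of such tolerances to preserve signs, and the induction on the dimension over all tolerances, are due to that work. Proposition~\ref{prop:gauge} below is a counterpart that holds uniformly over all concave weight functions.

\subsection{Organization}

Section~\ref{sec:pre} gives the model. Section~\ref{sec:main} states the theorems and reduces throughput-optimality to three lemmas. Section~\ref{sec:app} applies the results to specific oracles, and Section~\ref{sec:proofs} contains the remaining proofs.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $|\cdot|$ for the maximum, $\ell_1$ and Euclidean norms, $x_{\max}$ for the largest coordinate of $x$, and $e_i$ for the unit vectors. Scalar functions act on vectors coordinatewise, and $\wedge,\vee$ denote minimum and maximum. Throughout, $n\ge2$ and $\cD:=\{-1,0,1\}^n$.

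\subsection{Network Model}

The model is that of \cite{SS14}. There are $n$ buffers and a set $\cS\subset\{0,1\}^n$ of schedules. If $\sigma(t)\in\cS$ is used in slot $t$, the queue lengths evolve by
\[
Q(t+1)=Q(t)+\Delta(t),\qquad \Delta_i(t)=A_i(t)-\sigma_i(t)\,\ind_{\{Q_i(t)>0\}}.
\]
The arrivals $A_i(t)\in\Z_+$ are independent of each other and of the scheduler's random bits, with mean $\lambda_i$ and variance at most $\mu^2$. Let $\cH_t$ be the history up to and including the choice of $\sigma(t)$.

\subsection{Performance Metric}

The rate vector $\lambda$ has \emph{slack} $\varepsilon>0$ if $\lambda+\varepsilon\mathbf 1$ is dominated by a point of the convex hull of $\cS$. Let $\Lambda^o$ be the set of rate vectors with some positive slack. For these, $\lambda_i\le1-\varepsilon$, so
\begin{equation}\label{eq:moments}
\E\big[\|\Delta(t)\|_1\,\big|\,\cH_t\big]\le2n,\qquad \E\big[|\Delta(t)|^2\,\big|\,\cH_t\big]\le n(\mu^2+1).
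\end{equation}

\begin{definition}
The system is \emph{stable} if there are $N_0,C$ such that, from any time and any state with $Q_{\max}=N$, the expected time to reach $\{Q_{\max}\le N_0\}$ is at most $CN$. An algorithm is \emph{throughput-optimal} if the system is stable for every $\lambda\in\Lambda^o$.
\end{definition}

Stability makes the set $\{Q_{\max}\le N_0\}$ positive recurrent. In particular $\liminf_t\|Q(t)\|_1<\infty$ almost surely, which is the definition used in \cite{SS14}.

\subsection{A Stability Criterion}

We use the following standard form of the Lyapunov--Foster argument.

\begin{lemma}\label{lem:foster}
Suppose that, from any time and any state with $Q_{\max}=N>N_0$, there is a stopping time $1\le\tau\le CN$, counted from that time, with $\E\,Q_{\max}(\tau)\le3N/4$. Then the system is stable.
\end{lemma}
\begin{proof}
Iterate the stopping times until $Q_{\max}\le N_0$. Let $X_j$ be the value of $Q_{\max}$ after $j$ rounds if another round is needed, and $0$ otherwise. Then $\E X_j\le(3/4)^jN$, and the total time is at most $C\sum_jX_j$.
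\end{proof}

\section{Scheduling using Oracles of Fixed Accuracy}\label{sec:main}

\subsection{Oracle System}

An oracle receives a weight vector $W\in\Z_+^n$ and a piece of advice. Possibly using fresh random bits, it returns a schedule and new advice. A schedule $\sigma$ is \emph{$\eta$-optimal} for $W$ if $\sigma\cdot W\ge(1-\eta)\max_{\rho\in\cS}\rho\cdot W$. A \emph{run on $W$} is the sequence of answers obtained by submitting the same $W$ forever and feeding the advice back.

\begin{definition}
The oracle has \emph{running time $h$ at accuracy $\eta$}, where $h(k,\delta)\in\{1,2,\dots,\infty\}$ for $k\in\Z_+$ and $\delta\in(0,1)$, if the following holds. For every $W$, every initial advice and every integer $j\ge h(W_{\max},\delta)$, the $j$-th answer of the run on $W$ is $\eta$-optimal with probability at least $1-\delta$.
\end{definition}

Condition \textbf{C0} of \cite{SS14} says that, for every $\eta$ and $\delta$, the running time is finite for all large $k$. We will use only one value of $\eta$.

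\subsection{Scheduling Algorithm}

In slot $t$ the scheduler submits $W(t)$ and the current advice, and it uses the answer as $\sigma(t+1)$. It remains to specify the weights. Let $\cF$ be the set of continuous, concave, increasing and unbounded functions $f:\R_+\to\R_+$ with $f(0)=0$ that are differentiable on $(0,\infty)$.

\smallskip\noindent\textbf{Rounded weights} \cite{SS14}. Fix $f\in\cF$ and a concave, increasing and unbounded $g:\R_+\to\R_+$. Put $U_i(t)=f(Q_i(t))\vee g(Q_{\max}(t))$, and let $W_i(0)$ be an integer nearest to $U_i(0)$.
\begin{itemize}
\item[$\circ$] If $|W_i(t-1)-U_i(t)|>2$, buffer $i$ is \emph{refreshed}: $W_i(t)$ is an integer nearest to $U_i(t)$. Otherwise $W_i(t)=W_i(t-1)$.
\end{itemize}

\noindent\textbf{Proportional weights.} Fix an integer-valued function $K(\cdot)\ge1/\eta_n^*$. Keep a record $\widehat Q$ of the queue lengths, with $\widehat Q(0)=Q(0)$.
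\begin{itemize}
\item[$\circ$] If $|\widehat Q_i(t-1)-Q_i(t)|>\eta_n^*Q_{\max}(t)$, buffer $i$ is \emph{refreshed}: $\widehat Q_i(t)=Q_i(t)$. Otherwise $\widehat Q_i(t)=\widehat Q_i(t-1)$.
\item[$\circ$] Set $W_i=\big\lfloor K(\widehat Q_{\max})\,\widehat Q_i/\widehat Q_{\max}\big\rfloor$, and $W=0$ if $\widehat Q=0$.
\end{itemize}
States are understood to satisfy the invariant of the rule in use, namely $\|W-U\|\le2$ or $\|\widehat Q-Q\|\le\eta_n^*Q_{\max}$.

\begin{theorem}\label{thm:R}
For every $n$ there is $\eta_n\in(0,\eta_n^*]$ with the following property. In any network with $n$ buffers, let the oracle have running time $h$ at accuracy $\eta_n$. Then the algorithm with rounded weights is throughput-optimal if
\begin{enumerate}
\item[\bf R1.] $g(x)\le\eta_nf(x)$ for all large $x$;
\item[\bf R2.] for every $\delta\in(0,1)$, $\displaystyle\lim_{x\to\infty}f'\big(f^{-1}(g(x))\big)\max_{|k-f(x)|\le2}h(k,\delta)=0$.
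\end{enumerate}
\end{theorem}

Theorem 2 of \cite{SS14} assumes $g=o(f)$ in place of \textbf{R1}. It assumes $f',g'\to0$, and at \emph{every} accuracy it assumes both $h(f(x),\delta)=o(x)$ and
\[
f'\big(f^{-1}(g((1-c)x))\big)\,h\big(f((1+c)x),\delta\big)\to0
\]
for some fixed $c>0$. Condition \textbf{R2} is this last requirement at one accuracy and with $c=0$. We keep in the argument of $h$ the rounding error $\pm2$, which \cite{SS14} suppresses. For the oracles treated there, it changes $h$ by at most a constant factor.

\begin{theorem}\label{thm:P}
Consider the algorithm with proportional weights in any network with $n$ buffers.
\begin{enumerate}
\item[(a)] Let the oracle have running time $h$ at accuracy $\eta_n^*$. If $h(K(x),\delta)=o(x)$ for every $\delta\in(0,1)$, the algorithm is throughput-optimal.
\item[(b)] Let $K$ be constant. Suppose that in every run on a vector with $W_{\max}=K$, from any advice, the expected number of answers that are not $\eta_n^*$-optimal is at most $B$. If $\lambda$ has slack $\varepsilon$, then
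\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\E\,Q_{\max}(t)\le\frac{17n^2(B+1+\mu^2)}{\eta_n^*\,\varepsilon}.
\]
\end{enumerate}
\end{theorem}

The order $1/\varepsilon$ cannot be improved, since it already occurs in a single queue with i.i.d.\ arrivals of mean $1-\varepsilon$ and variance $1$. To see that the accuracy cannot be improved either, let $\chi_n$ be the largest absolute value of an entry of the inverse of an invertible $n\times n$ matrix with entries in $\{0,1\}$. Alon and V\~u \cite{AV97} proved that $\chi_n=n^{(1/2+o(1))n}$.

\begin{theorem}\label{thm:lower}
For every large $n$ there are a network with $n$ buffers, whose set of schedules is closed under taking subsets, and Bernoulli arrivals with $\lambda\in\Lambda^o$, such that the following holds. Take proportional weights with any $K(\cdot)$, or rounded weights with any $f,g$ satisfying {\bf R1}. Then there is a deterministic oracle without advice, all of whose answers are $(2n/\chi_n)$-optimal, under which
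\[
\pr\Big[\liminf_{t\to\infty}Q_{\max}(t)/t>0\Big]\ge\tfrac12
\]
from a suitable initial state.
\end{theorem}

Both $\eta_n^*$ and $2n/\chi_n$ equal $n^{-(1/2+o(1))n}$.

\subsection{Proof Outline of Theorems \ref{thm:R} and \ref{thm:P}(a)}

The Lyapunov function of \cite{SS14} has gradient $f(Q)$. We replace it by the following object. Put $\zeta:=1/(120n)$.

\begin{definition}
Let $f\in\cF$ with $f(1)=1$. A \emph{$\theta$-potential for $f$} is a Lipschitz function $V$ on $[0,1]^n$ such that, for almost every $x$, the vectors $p=f(x)$ and $r=\nabla V(x)$ satisfy
\begin{enumerate}
\item[\bf V1.] $\|r-p\|\le\zeta$;
\item[\bf V2.] $a\cdot r\le0$ for every $a\in\cD$ with $a\cdot p\le\theta\,p_{\max}$.
\end{enumerate}
\end{definition}

Differences of schedules lie in $\cD$, so \textbf{V2} turns approximate optimality for $p$ into exact optimality for $r$. Taking $a=-e_i$ shows that $r\ge0$.

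We treat both rules together. For rounded weights put $\eta=\eta_n$. For proportional weights put $\eta=\eta_n^*$ and $f(x)=x$. In both cases put $\theta=10n\eta$.

\begin{lemma}\label{lem:drift}
Assume the hypotheses of Theorem~\ref{thm:R} or of Theorem~\ref{thm:P}(a). If $x\mapsto f(Mx)/f(M)$ has a $\theta$-potential for every $M>0$, then the algorithm is throughput-optimal.
\end{lemma}

\begin{lemma}\label{lem:linear}
Let $\theta=10n\eta_n^*$. There is a convex function $H:\R^n\to\R_+$ such that every subgradient $r$ of $H$ at any point $x$ satisfies
\[
|r-x|\le\frac{|x|}{120n^2},\qquad\text{and}\qquad a\cdot r\le0\quad\text{for all $a\in\cD$ with }a\cdot x\le\theta|x|.
\]
In particular, $H$ is a $\theta$-potential for $f(x)=x$.
\end{lemma}

\begin{lemma}\label{lem:concave}
There is $\theta_n>0$ such that every $f\in\cF$ with $f(1)=1$ has a $\theta_n$-potential.
\end{lemma}

Lemmas~\ref{lem:drift} and~\ref{lem:linear} give Theorem~\ref{thm:P}(a). Lemmas~\ref{lem:drift} and~\ref{lem:concave} give Theorem~\ref{thm:R}, with $\eta_n:=\eta_n^*\wedge\theta_n/(10n)$.

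\section{Applications}\label{sec:app}

\subsection{Arbitrary Oracles}

By the \emph{comparison step} we mean the device of \cite{T98}. The last output is stored in the advice, and the new output is the heavier, for the submitted weights, of the stored schedule and the oracle's answer.

\begin{corollary}\label{cor:all}
Suppose that $h_0:=h(K,1/2)<\infty$ at accuracy $\eta_n^*$ for one integer $K\ge1/\eta_n^*$. With the comparison step and proportional weights with this constant $K$, the algorithm is throughput-optimal, and the bound of Theorem~\ref{thm:P}(b) holds with $B=2h_0$. If the oracle is deterministic, the comparison step can be omitted.
\end{corollary}
\begin{proof}
Divide a run into blocks of $h_0$ queries. Given the past, each block ends with an $\eta_n^*$-optimal answer with probability at least $1/2$, and all later outputs are then $\eta_n^*$-optimal. So $B=2h_0$ is valid, and the running time at $K$ is at most $h_0\lceil\log_2(1/\delta)\rceil$. For a deterministic oracle, every answer from the $h_0$-th on is already $\eta_n^*$-optimal. Apply Theorem~\ref{thm:P}.
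\end{proof}

Every oracle satisfying \textbf{C0} meets this hypothesis. Thus the corollary covers the random search, Markov chain, belief propagation and primal-dual oracles of \cite[Section 4]{SS14}, with no growth conditions to check.

\subsection{Oracles of Finite Precision}

The \emph{$K$-truncation} of an oracle replaces each nonzero query $W$ by $W'=\lfloor KW/W_{\max}\rfloor$. It cannot distinguish nearby weight vectors, so in general it violates \textbf{C0}.

\begin{corollary}\label{cor:trunc}
Suppose that a deterministic oracle has $h(K,1/2)<\infty$ at accuracy $\eta_n/2$ for one integer $K\ge2n/\eta_n$. With its $K$-truncation, rounded weights are throughput-optimal whenever {\bf R1} holds and $f'(x)\to0$. In particular, this holds for $f(x)=x^a$ and $g(x)=x^b$ with any $0<b<a<1$.
\end{corollary}
\begin{proof}
We may assume $\Lambda^o\ne\emptyset$. Then every buffer belongs to a schedule, so $m:=\max_\rho\rho\cdot W\ge W_{\max}$. If $\sigma$ is $(\eta_n/2)$-optimal for $W'$, then
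\[
\sigma\cdot W\ge(1-\eta_n/2)(m-nW_{\max}/K)\ge(1-\eta_n)m.
\]
Hence the truncation has bounded running time at accuracy $\eta_n$, and \textbf{R2} holds.
\end{proof}

For untruncated belief propagation, \cite{SS14} requires $a^2/(1-a)<b<a<1/2$.

\section{Proofs of the Key Lemmas and Remaining Theorems}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:drift}}

Let $\lambda$ have slack $\varepsilon$. Call slot $t$ \emph{bad} if $\sigma(t)$ is not $\eta$-optimal for $W(t)$. The times at which some buffer is refreshed cut the time axis into \emph{epochs}, on each of which $W$ is constant. We first record what the two rules have in common. We then bound the drift in one slot, count the bad slots, and apply Lemma~\ref{lem:foster}.

\begin{proposition}\label{prop:rules}
There is a function $\ell$ such that, whenever $x=Q_{\max}(t)$ is large enough, $0<\ell(x)\le x$ and the following hold.
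\begin{enumerate}
\item[(i)] $\|\kappa W(t)-f(Q(t))\|\le3\eta f(x)$ for some $\kappa>0$. For rounded weights $\kappa=1$, and only {\bf R1} is needed. For proportional weights this holds for all $x>0$.
\item[(ii)] If $s<t$ are consecutive refresh times of one buffer, then $\|Q(t)-Q(s)\|\ge\ell(x)$.
\item[(iii)] For each $\delta$, $h(W_{\max}(t),\delta)=o(\ell(x))$ as $x\to\infty$, uniformly over states.
\end{enumerate}
\end{proposition}
\begin{proof}
For proportional weights take $\ell(x)=\eta x$ and $\kappa=\widehat Q_{\max}/K(\widehat Q_{\max})$. Since $|\widehat Q_{\max}-x|\le\eta x$, we have $\|\kappa W-\widehat Q\|\le\kappa\le2\eta x$, which gives (i). Part (ii) is the refresh rule, and (iii) follows from $W_{\max}=K(\widehat Q_{\max})$.

For rounded weights, $\|W-f(Q)\|\le g(x)+2$ gives (i). Let $d=f'(f^{-1}(g(x)))$ and $\ell(x)=1/(2d)$. For large $x$, concavity and \textbf{R1} give
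\[
d\ge\frac{f(x)-g(x)}x\ge\frac{g(x)}x\ge\frac1x .
\]
The map $q\mapsto f(q)\vee g(x)$ is $d$-Lipschitz. Since $g$ is concave and nonnegative, $|g(x')-g(x)|\le|x'-x|\,g(x)/x$ for all $x'\ge0$. Therefore $|U_i(t)-U_i(s)|\le2d\,\|Q(t)-Q(s)\|$. At consecutive refresh times of buffer $i$ the left side exceeds $3/2$, which gives (ii). Finally $|W_{\max}-f(x)|\le2$, so (iii) is \textbf{R2}.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that Proposition~\ref{prop:rules}(i) holds at time $t$, and that an $\cH_t$-measurable vector $r$ satisfies
\begin{equation}\label{eq:sign}
a\cdot r\le0\quad\text{for all $a\in\cD$ with }a\cdot f(Q(t))\le\tfrac\theta2f(Q_{\max}(t)).
\end{equation}
Then $\E[r\cdot\Delta(t)\,|\,\cH_t]\le\big(-\varepsilon+\ind_{\{t\text{ bad}\}}\big)\|r\|_1$.
\end{proposition}
\begin{proof}
Taking $a=\pm e_i$ shows that $r\ge0$, and that $r_i=0$ when $Q_i(t)=0$. So the left side equals $r\cdot(\lambda-\sigma(t))$, which is at most $(1-\varepsilon)\|r\|_1$. Suppose that $t$ is not bad, and let $x=Q_{\max}(t)$. For every $\rho\in\cS$,
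\[
(\rho-\sigma(t))\cdot f(Q(t))\le\eta n\kappa W_{\max}(t)+3n\eta f(x)\le5n\eta f(x)=\tfrac\theta2f(x).
\]
By \eqref{eq:sign}, $r\cdot\sigma(t)=\max_{\rho\in\cS}r\cdot\rho\ge r\cdot\lambda+\varepsilon\|r\|_1$.
\end{proof}

Now start from any state with $Q_{\max}=N$ large, and call the starting time $0$. Put
\[
M=30nN,\qquad T=\lceil4nN/(\varepsilon\zeta)\rceil,\qquad \tau=T\wedge\min\{t:Q_{\max}(t)\notin(N/2,M/2)\}.
\]
All estimates below are for $N\to\infty$ and are uniform over the starting time and state.

\begin{proposition}\label{prop:bad}
The expected number of bad slots $t<\tau$ is $o(N)$.
\end{proposition}
\begin{proof}
Fix $\delta$ and write $h_t=h(W_{\max}(t),\delta)$. By Proposition~\ref{prop:rules}(iii), there are constants $\xi_N\to0$ with $h_t\le\xi_N\ell(Q_{\max}(t))$ for $t<\tau$. Call the first $h_s$ slots of an epoch starting at $s$ \emph{young}.

The initial epoch and the epochs opened by the first refresh of some buffer contain at most $(n+1)\xi_NM$ young slots before $\tau$. By Proposition~\ref{prop:rules}(ii) and the triangle inequality, the later refreshes of any one buffer account for at most $\xi_N\sum_{t<T}\|\Delta(t)\|$ more. By \eqref{eq:moments}, the expected number of young slots before $\tau$ is $o(N)$.

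Let $\mathcal E_s$ be the event that $s<\tau$, that $W$ is constant on $[s,s+h_s]$, and that slot $s+h_s$ is bad. Every bad slot $t<\tau$ that is not young equals $s+h_s$ for $s=t-h_t$, and $\mathcal E_s$ occurs for this $s$. Consider the run on $W(s)$ that starts from the advice at time $s$ and uses the same random bits as the actual oracle. On $\mathcal E_s$, its $h_s$-th answer is $\sigma(s+h_s)$ and is not $\eta$-optimal. Hence $\pr[\mathcal E_s\,|\,\cH_s]\le\delta$. The expected number of bad slots is thus at most $o(N)+\delta T$, and $\delta$ is arbitrary.
\end{proof}

Let $V$ be a $\theta$-potential for $f(M\,\cdot)/f(M)$, extended to $\R_+^n$ as $V(x\wedge\mathbf1)$. Let $Z$ be a random vector with a fixed smooth density supported in $[0,1]^n$. Put $b=f^{-1}(\sqrt{f(N)})$, so that $b\to\infty$, $b\le N$ and $f(b)=o(f(N/2))$. Define
\[
L(q)=M\,\E\big[V((q+bZ)/M)-V(bZ/M)\big].
\]
Then $L(0)=0$ and $0\le\partial_iL\le2$, and $\nabla L$ is $(C_n/b)$-Lipschitz for a constant $C_n$.

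Concavity gives $f(Mu)/f(M)\ge u$ on $[0,1]$. By \textbf{V1}, $\partial_iL(q)\ge q_i/M-\zeta$ whenever $q_{\max}\le M/2$. Integrating along a coordinate axis and using monotonicity, we get
\begin{equation}\label{eq:levels}
L(Q(0))\le2nN,\qquad L(q)\ge M/8-\zeta M/2\ge3nN\quad\text{if }q_{\max}\ge M/2.
\end{equation}

For $t<\tau$, the vector $r=\nabla L(Q(t))$ has $\|r\|_1\ge N/(2M)-\zeta=\zeta$. It also satisfies \eqref{eq:sign}. Indeed, adding $bZ$ to $Q(t)$ raises each $f(Q_i(t))$ by at most $f(b)$, and $nf(b)\le\frac\theta2f(N/2)$ for large $N$. So \textbf{V2} applies for almost every value of $Z$.

By Proposition~\ref{prop:step} and Taylor's formula,
\[
0\le L(Q(\tau))\le2nN-\varepsilon\zeta\tau+\Xi,
\]
where
\[
\Xi=2n\,\#\{t<\tau:t\text{ bad}\}+\Big|\sum_{t<\tau}\nabla L(Q(t))\cdot(A(t)-\lambda)\Big|+\frac{C_n}b\sum_{t<T}|\Delta(t)|^2 .
\]
The middle sum is a stopped martingale with variance $O(N)$. Together with Proposition~\ref{prop:bad} and \eqref{eq:moments}, this gives $\E\,\Xi=o(N)$.

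On the event $\Xi<nN$ we have $\tau<T$ and $L(Q(\tau))<3nN$, so \eqref{eq:levels} forces $Q_{\max}(\tau)\le N/2$. In every case $Q_{\max}(\tau)\le N+\sum_{t<T}\|\Delta(t)\|$, which has $L^2$ norm $O(N)$. By the Markov and Cauchy--Schwarz inequalities, $\E\,Q_{\max}(\tau)\le N/2+o(N)$. Lemma~\ref{lem:foster} completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:linear}}

Let $Y$ range over the finitely many subspaces spanned by subsets of $\cD$. Let $\pi_Y$ be the orthogonal projection onto $Y^\perp$, and let $\det Y$ be the covolume in $Y$ of the lattice $Y\cap\Z^n$, with $\det\{0\}=1$.

We have $\det Y\ge1$, because its square is an integer Gram determinant. If $a\in\cD\setminus Y$ and $Y'=Y+\R a$, then $Y\cap\Z^n$ and $a$ generate a sublattice of $Y'\cap\Z^n$. Hence
\[
\det Y'\le|\pi_Ya|\det Y\le\sqrt n\,\det Y,
\]
and so $\det Y\le n^{(\dim Y)/2}$. Put $\beta=\theta(4n)^{n/2}=1/(240n^2)$ and
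\[
b_Y=\frac{\theta\,(4n)^{(\dim Y)/2}}{\det Y}.
\]
The inequalities above give
\begin{equation}\label{eq:radii}
\theta\le b_Y\le\beta,\qquad |\pi_Ya|\,b_{Y'}\ge2\sqrt n\,b_Y.
\end{equation}

Define
\[
H(x)=\frac12\max_Y\frac{|\pi_Yx|^2}{1-b_Y^2}.
\]
This function is convex and homogeneous of degree two, and $|x|^2\le2H(x)\le|x|^2/(1-\beta^2)$. Its subgradients at $x$ are the convex combinations of the vectors $r=\pi_Yx/(1-b_Y^2)$ with $Y$ a maximizer. Both claims are preserved by convex combinations and are trivial at $x=0$. So it suffices to treat one such $r$, with $2H(x)=1$.

Then $\sqrt{1-\beta^2}\le|x|\le1$. The vector $z=\pi_Yx$ satisfies $|z|^2=1-b_Y^2$, so $|x-z|\le b_Y$. Therefore
\[
|r-x|\le b_Y+\frac{b_Y^2}{\sqrt{1-b_Y^2}}\le2\beta|x|,
\]
which is the first claim.

Suppose that $a\in\cD$ and $a\cdot r>0$. Then $a\cdot z>0$, so $a\notin Y$. For $Y'=Y+\R a$, the definition of $H$ gives
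\[
1-b_{Y'}^2\ge|\pi_{Y'}x|^2=1-b_Y^2-\frac{(a\cdot z)^2}{|\pi_Ya|^2}.
\]
By \eqref{eq:radii}, $(a\cdot z)^2\ge4nb_Y^2-nb_Y^2$. Since $n\ge2$,
\[
a\cdot x\ge a\cdot z-\sqrt n\,|x-z|\ge(\sqrt3-1)\sqrt n\,b_Y>\theta\ge\theta|x|.
\]
This proves the second claim. \qed

\subsection{Proof of Lemma \ref{lem:concave}}

For concave $f$, queues of very different orders of magnitude can have comparable weights, so we build the potential from the short queues upwards. In this subsection $s,t,u$ denote levels of the weights.

Let $\cK_m=\{x\in\R^m:x_1\ge\dots\ge x_m\ge0\}$. A \emph{tolerance} is any function $\omega:[0,1]^m\to(0,\infty)$, with no regularity assumed. Let $f\in\cF$ and $t\in[0,1]$. A Lipschitz function $V$ on $\cK_m$ \emph{fits $(f,t)$ with margin $\gamma$} on a set if, for almost every $x$ in the set, $r=\nabla V(x)$ satisfies
\[
r\in[0,t]^m\qquad\text{and}\qquad\|r-f(x)\wedge t\|+\gamma\le\omega(r).
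\]
The level $t$ is \emph{solvable} for $\omega$ if there is one $\gamma>0$ such that, for every $f\in\cF$, some $V$ fits $(f,t)$ with margin $\gamma$ on all of $\cK_m$.

We normalize such a $V$ by $V(0)=0$, so that $0\le V(x)\le t\|x\|_1$. We also use the standard fact that the gradient of a finite maximum of Lipschitz functions equals, almost everywhere, the gradient of a function attaining the maximum.

\begin{proposition}\label{prop:gauge}
For every $m\ge0$ and every tolerance, every level is solvable.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Fix $\omega$. Level $0$ is solvable, by $V=0$. If $t$ is solvable with margin $\gamma$, the same functions solve all levels in $[t,t+\gamma/2]\cap[0,1]$ with margin $\gamma/2$. By considering the infimum of the unsolvable levels, it suffices to show that $t>0$ is solvable when all smaller levels are.

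\smallskip\noindent\textbf{Step 1: a function for large $x_1$.}
On $[0,1]^{m-1}$, define the tolerance $\omega'(r)$ as the minimum of $\omega(t,r)$ and of the numbers $t-r_i$ with $r_i<t$. By induction, $t$ is solvable for $\omega'$ with some margin $2\gamma_0$, where we may take $\gamma_0<t$. Fitting is invariant under $(f,V)\mapsto(f(c\,\cdot),V(c\,\cdot)/c)$, so we need only consider $f$ with $f(1)=t-\gamma_0$.

Let $V'$ fit $(f,t)$ for $\omega'$ with margin $2\gamma_0$, and put
\[
O(x)=tx_1+V'(x_2,\dots,x_m)-m.
\]
If $x_1\ge1$, then $|t-f(x_1)\wedge t|\le\gamma_0$. So $O$ fits $(f,t)$ with margin $\gamma_0$ on $\{x_1\ge1\}$. By the definition of $\omega'$, almost everywhere $\partial_iO<t$ implies $f(x_i)\le t-2\gamma_0$, and hence $x_i<1$. Integrating, we get
\begin{equation}\label{eq:outer}
t\|x\|_1-2m\le O(x)\le t\|x\|_1-m.
\end{equation}
In particular $O(x)\ge0$ forces $x_1\ge1$. Thus $O$ fits with margin $\gamma_0$ on $\{O\ge0\}$.

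\smallskip\noindent\textbf{Step 2: a limiting weight function.}
Suppose that $t$ is not solvable. Then there are $f_k\in\cF$ with $f_k(1)=t-\gamma_0$ such that no function fits $(f_k,t)$ with margin $1/k$. Let $O_k$ be the corresponding functions from Step 1.

By Helly's selection theorem, we may assume that $f_k\wedge t$ converges pointwise on $(0,\infty)$ to a function $\bar f$. It is concave and nondecreasing, so it extends continuously to $[0,\infty]$. Put $s=\bar f(0)$, so that $s\le t-\gamma_0$. We will fit $(f_k,t)$ for all large $k$ with a margin independent of $k$, which is a contradiction.

\smallskip\noindent\textbf{Step 3: the case $\bar f(\infty)<t$.}
Choose $u\in(\bar f(\infty),t)$, and let $I_k$ fit $(f_k,u)$ with a margin independent of $k$. Consider $I_k\vee O_k$. Where $O_k$ attains the maximum, it is nonnegative and therefore fits. Where $I_k$ attains it, \eqref{eq:outer} and $I_k\le u\|x\|_1$ give $x_1\le X:=2m/(t-u)$. For large $k$ we have $f_k(X)<u$, so $f_k(x)\wedge u=f_k(x)\wedge t$ there, and $I_k$ fits as well.

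\smallskip\noindent\textbf{Step 4: the case $\bar f(\infty)=t$.}
Now $\bar f$ is not constant, so concavity gives $\bar f>s$ on $(0,\infty]$. The monotone functions $(f_k\wedge t)\vee s$ converge to the continuous function $\bar f$ at every point of $[0,\infty]$, and hence uniformly. Put
\[
F(y)=\int_0^y\bar f,\qquad\Phi(x)=\sum_iF(x_i),\qquad D=\int_0^\infty(t-\bar f)\in(0,\infty].
\]
For $v\in[0,\infty)$ let $\ell_v(y)=F(v)+\bar f(v)(y-v)$. If $D<\infty$, also let $\ell_\infty(y)=ty-D$. In each case the gap
\[
J_v(y):=F(y)-\ell_v(y)=\int_v^y\big(\bar f-\bar f(v)\big)
\]
extends to a continuous function from $[0,\infty]$ to $[0,\infty]$. It vanishes at $v$, and it vanishes only at points $y$ with $\bar f(y)=\bar f(v)$.

We define a compact set $\mathcal Z$. If $D<\infty$, it is the closure of $\cK_m$ in $[0,\infty]^m$. If $D=\infty$, choose $X$ with $tX-F(X)\ge2m$ and let $\mathcal Z=\cK_m\cap\{x_1\le X\}$. In the latter case \eqref{eq:outer} gives $O_k\ge\Phi$ outside $\mathcal Z$.

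Fix $z\in\mathcal Z$. Let $j$ be the number of its positive coordinates, and put $\bar r=(\bar f(z_1),\dots,\bar f(z_j))$. Level $s$ is solvable for the tolerance $\omega(\bar r,\cdot)$ on $[0,1]^{m-j}$. This holds by induction on $m$ if $j\ge1$, and because $s<t$ if $j=0$. Let $I_{z,k}$ fit $(f_k,s)$ for this tolerance with a margin $4\gamma_z$ independent of $k$. Decrease $\gamma_z$ so that $4\gamma_z<\bar f(z_i)-s$ for $i\le j$. By compactness of $[0,\infty]$ there is $c_z>0$ such that, for all $i\le m$,
\begin{equation}\label{eq:gap}
J_{z_i}(y)\le c_z\quad\Longrightarrow\quad|\bar f(y)-\bar f(z_i)|\le\gamma_z.
\end{equation}
Define
\[
P_{z,k}(x)=c_z+\sum_{i\le j}\ell_{z_i}(x_i)+I_{z,k}(x_{j+1},\dots,x_m).
\]
Since $0\le I_{z,k}\le\sum_{i>j}sx_i=\sum_{i>j}\ell_0(x_i)$, we have
\begin{equation}\label{eq:sandwich}
c_z-\sum_{i\le j}J_{z_i}(x_i)-\sum_{i>j}F(x_i)\ \le\ P_{z,k}(x)-\Phi(x)\ \le\ c_z-\sum_{i\le m}J_{z_i}(x_i).
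\end{equation}

Let $k$ be so large that $(f_k\wedge t)\vee s$ is uniformly within $\gamma_z$ of $\bar f$. On $\{P_{z,k}\ge\Phi\}$, the upper bound in \eqref{eq:sandwich} and \eqref{eq:gap} give
\[
\big|(f_k(x_i)\wedge t)\vee s-\bar f(z_i)\big|\le2\gamma_z\qquad\text{for all }i.
\]
For $i\le j$, the choice of $\gamma_z$ turns this into $|f_k(x_i)\wedge t-\bar r_i|\le2\gamma_z$. For $i>j$, it gives $|f_k(x_i)\wedge t-f_k(x_i)\wedge s|\le2\gamma_z$. Hence $P_{z,k}$ fits $(f_k,t)$ with margin $2\gamma_z$ on $\{P_{z,k}\ge\Phi\}$.

The lower bound in \eqref{eq:sandwich} does not depend on $k$ and is positive in a neighborhood of $z$. Choose finitely many $z$ whose neighborhoods cover $\mathcal Z$. Let $V_k$ be the maximum of the corresponding $P_{z,k}$, together with $O_k$ if $D=\infty$. Then $V_k\ge\Phi\ge0$ on $\cK_m$, so each of these functions fits on the set where it attains the maximum. For large $k$, $V_k$ therefore fits $(f_k,t)$ with margin $\gamma_0\wedge\min_z2\gamma_z$, the minimum being over the chosen points. This is the desired contradiction.
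\end{proof}

To prove Lemma~\ref{lem:concave}, apply Proposition~\ref{prop:gauge} with $m=n$, $t=1$ and
\[
\omega(r)=\min\big(\{\zeta\}\cup\{a\cdot r/n:\ a\in\cD,\ a\cdot r>0\}\big).
\]
Let $\gamma$ be the resulting margin. Given $f$ with $f(1)=1$, extend its function $V$ to $\R_+^n$ by sorting the coordinates. Since $\omega$ is symmetric, $\|r-p\|+\gamma\le\omega(r)$ almost everywhere on $[0,1]^n$, where $p=f(x)$ and $r=\nabla V(x)$. This gives \textbf{V1}. If $a\in\cD$ and $a\cdot r>0$, then
\[
a\cdot p\ge n\omega(r)-n\|r-p\|\ge n\gamma>\gamma\,p_{\max}.
\]
So \textbf{V2} holds with $\theta_n=\gamma$. \qed

\subsection{Proof of Theorem \ref{thm:P}(b)}

Let $\eta=\eta_n^*$ and $\theta=10n\eta$. Take $H$ from Lemma~\ref{lem:linear}, and let
\[
L(q)=\min_{y\in\R^n}\Big\{H(y)+\frac{|q-y|^2}{2\eta}\Big\}\ge0
\]
be its Moreau envelope. Then $\nabla L$ is $(1/\eta)$-Lipschitz, and $r=\nabla L(q)$ is a subgradient of $H$ at $y=q-\eta r$.

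From $|r-y|\le|y|/(120n^2)$ we obtain $|q-y|\le2\eta|y|$ and $|q|/2\le|r|\le2|q|$. For $q\ge0$ this gives $q_{\max}/2\le\|r\|_1\le2nq_{\max}$. If $a\in\cD$ and $a\cdot q\le\frac\theta2q_{\max}$, then
\[
a\cdot y\le\tfrac\theta2(1+2\eta)|y|+2\eta\sqrt n\,|y|\le\theta|y|,
\]
so $a\cdot r\le0$. Thus \eqref{eq:sign} holds. Proposition~\ref{prop:step} and \eqref{eq:moments} give
\begin{equation}\label{eq:quad}
\E\big[L(Q(t+1))-L(Q(t))\,\big|\,\cH_t\big]\le-\frac\varepsilon2Q_{\max}(t)+2nQ_{\max}(t)\ind_{\{t\text{ bad}\}}+\frac{n(\mu^2+1)}{2\eta}.
\end{equation}
This also holds when $Q(t)=0$, since then $r=0$.

Consider an epoch starting at time $s$. The record $\widehat Q$ is constant during it, so $Q_{\max}(t)\le\frac{1+\eta}{1-\eta}Q_{\max}(s)\le2Q_{\max}(s)$. If $Q(s)\ne0$, the schedules after its first slot are answers of a run on $W(s)$, and $W_{\max}(s)=K$. Given $\cH_s$, such an epoch therefore has at most $B+1$ bad slots in expectation.

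When buffer $i$ is refreshed at time $s$, its queue has moved by more than $\eta Q_{\max}(s)$ since it was last recorded. So the sum of $Q_{\max}(s)$ over the refresh times $s<T$ is at most $\eta^{-1}\sum_{t<T}\|\Delta(t)\|_1$. Hence
\[
\E\sum_{t<T}Q_{\max}(t)\ind_{\{t\text{ bad}\}}\le2(B+1)\big(Q_{\max}(0)+2nT/\eta\big).
\]
Summing \eqref{eq:quad} and using $L\ge0$, we conclude that
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\E\,Q_{\max}(t)\le\frac{16n^2(B+1)+n(\mu^2+1)}{\eta\,\varepsilon},
\]
which implies the stated bound. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

The schedules will be the vertices of a very flat simplex. The oracle can then reverse the component of the weights across the simplex at almost no cost in accuracy.

\smallskip\noindent\textbf{The network.}
Write $\chi=\chi_n$. Cramer's rule and Hadamard's inequality give $\chi\le n^{n/2}$. Let $\Gamma$ be a binary matrix whose inverse has a column $z$ with $\|z\|=\chi$. Let $v_1,\dots,v_n$ be its rows, and let $v_0=0$. Then $v_j\cdot z\in\{0,1\}$ for all $j$, and $\|u\|\le n\chi\|\Gamma u\|$ for all $u\in\R^n$.

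In every $v_j$, complement the coordinates $i$ with $z_i<0$, and put $w_i=|z_i|/\chi$. Complementing only changes the signs of these coordinates in the differences $v_j-v_k$. So $w\in[0,1]^n$, $w_{i^*}=1$ for some $i^*$, and
\[
|(v_j-v_k)\cdot w|\le\frac1\chi\quad\text{for all }j,k,\qquad\max_{j,k}(v_j-v_k)\cdot u\ge\frac{\|u\|}{n\chi}\quad\text{for all }u.
\]
Let $\cS$ consist of the binary vectors dominated by some $v_j$, and let $\lambda$ be the average of $v_0,\dots,v_n$. With $c=1/(2n^2\chi)$, the second inequality gives
\begin{equation}\label{eq:inradius}
\max_j\,u\cdot(\lambda-v_j)\ge c\|u\|\qquad\text{for all }u\in\R^n.
\end{equation}
Thus $\lambda$ is interior to the simplex. It follows that $\lambda\in\Lambda^o$ and that $\cS$ contains every $e_i$.

\smallskip\noindent\textbf{The oracle.}
As before, $f(x)=x$ for proportional weights. Put
\[
F(x)=\int_0^xf,\qquad y(q)=F^{-1}\Big(\sum_iF(q_i)\Big),\qquad\Psi(p)=f\big(y(f^{-1}(p))\big).
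\]
Convexity of $F$ gives $q_{\max}\le y(q)\le nq_{\max}$, and hence $p_{\max}\le\Psi(p)\le np_{\max}$. For $p=f(q)$ with positive coordinates, concavity of $f$ gives
\[
\partial_i\Psi(p)=\frac{f'(y(q))}{f'(q_i)}\cdot\frac{f(q_i)}{f(y(q))}\in[0,1].
\]
So $|\Psi(p)-\Psi(p')|\le n\|p-p'\|$ on $\R_+^n$. For nonzero $p\in\R_+^n$ define $u(p)=2w-p/\Psi(p)$. Then
\begin{equation}\label{eq:u}
1\le\|u(p)\|\le2,\qquad\|u(p)-u(p')\|\le2n\,\|p-p'\|/p_{\max}.
\end{equation}

On a query $W\ne0$, the oracle returns a vertex $v_j$ minimizing $v_j\cdot u(W)$. On $W=0$ it returns $v_0$. For $W\ne0$ and every $k$,
\[
(v_k-v_j)\cdot W\le2\Psi(W)\,(v_k-v_j)\cdot w\le\frac{2n}\chi W_{\max}\le\frac{2n}\chi\max_{\rho\in\cS}\rho\cdot W.
\]
So every answer is $(2n/\chi)$-optimal.

\smallskip\noindent\textbf{Instability.}
Let $G(q)=2w\cdot q-y(q)$, whose gradient is $u(f(q))$ for $q\ne0$. Suppose that $t\ge1$ and that $Q_{\max}(t)$ is large, and put $p=f(Q(t))$.

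Queues move by at most one per slot. Proposition~\ref{prop:rules}(i) therefore gives $\|\kappa W(t-1)-p\|\le4\eta_n^*p_{\max}$. Moreover $u(\kappa W)=u(W)$, because either $\kappa=1$ or $\Psi$ is the Euclidean norm. By \eqref{eq:inradius}, \eqref{eq:u} and $\chi\le n^{n/2}$,
\[
u(p)\cdot(\lambda-\sigma(t))\ge c-8n^2\eta_n^*\ge c/2.
\]
Service wasted at an empty queue only increases the drift, since $u_i(p)=2w_i\ge0$ there. By \eqref{eq:u}, the gradient of $G$ changes by at most $2nf(1)/p_{\max}$ along one step. Hence there is $x_0$ such that
\[
\E\big[G(Q(t+1))-G(Q(t))\,\big|\,\cH_t\big]\ge c/4\qquad\text{whenever $t\ge1$ and }Q_{\max}(t)\ge x_0.
\]

The increments of $G(Q(t))$ are bounded by $2n$, and $G(q)\le2nq_{\max}$. Start from $Q(0)=Ne_{i^*}$, where $G=N$. For large $N$, Azuma's inequality and a union bound over $t$ show that, with probability at least $1/2$, the martingale part of $G(Q(t))$ stays above $-N/4-ct/8$ for all $t$. Take also $N\ge4nx_0$. On this event, induction on $t$ gives $G(Q(t))\ge N/2+ct/8$, and hence $Q_{\max}(t)\ge x_0+ct/(16n)$, for all $t$. \qed

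\section{Conclusion}

The accuracy that a scheduling oracle needs for full throughput depends on the size of the network and not on the load. For the weight rules considered here, the best worst-case threshold is $n^{-(1/2+o(1))n}$. Proportional weights attain it, and they give queue lengths of optimal order in the distance to capacity.

Two questions remain open. The constant $\eta_n$ of Theorem~\ref{thm:R} comes from a compactness argument, so for nonlinear $f$ we have no explicit lower bound on the threshold. Also, Theorem~\ref{thm:lower} uses a specially constructed network, and we have not determined the threshold for structured networks such as input-queued switches.

\end{document}
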